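\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\atanh}{atanh}
\DeclareMathOperator{\Var}{Var}
\journal{Physica A}

\begin{document}

\begin{frontmatter}

\title{Exact critical temperature and non-universal critical exponents of the Ising model on multiplex networks with arbitrary layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ferromagnetic Ising model is studied on multiplex networks obtained by random superposition of any number of sparse layers. The layers are only required to have local limits, so they may contain loops, be correlated internally or be generated by growth. It is proved that the transition is continuous, and the critical temperature is expressed exactly through the susceptibilities of the separate layers. If these remain finite just below the critical temperature, the critical equation of state is determined by the nonlinear responses of the layers, and it is asymptotically exact whenever the nonlinear susceptibility diverges. For scale-free layers from the Configuration Model the critical exponents are set by the most heterogeneous layer, for any correlations between the layers. In general, however, the degree distributions do not determine the exponents. For two preferential attachment trees with degree exponent $\gamma>3$ the magnetization exponent is $(\gamma^2-\gamma-4)/[2(\gamma-3)^2]$, which never takes the mean-field value, and every exponent larger than $1/2$ occurs on a multiplex network with degrees at most five.
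\end{abstract}

\end{frontmatter}

\section{Introduction}

Many social and technological systems are described by multiplex networks (MNs), in which the same nodes are linked by several sets of edges called layers \cite{Boccaletti}. A basic probe of cooperative behavior on such structures is the ferromagnetic (FM) transition in the Ising model. For single uncorrelated networks, including scale-free (SF) ones, the critical temperature and exponents were found in Refs.\ \cite{DGM,Leone} and established rigorously in Refs.\ \cite{Lyons,DM,DGH}. Rigorous critical temperatures are also known for multiregular graphs \cite{Alberici} and for preferential attachment networks \cite{HR}. The model on MNs was studied by Krawiecki \cite{Krawiecki}, and its spin-glass version in Ref.\ \cite{KrawieckiSG}. In Ref.\ \cite{Krawiecki} the critical temperature for two internally uncorrelated layers was evaluated in the mean-field (MF) approximation and from the replica symmetric (RS) solution. For independent SF layers the magnetization exponent was predicted to be $\max\{1/2,1/(\gamma_{min}-3)\}$, where $\gamma_{min}>3$ is the smaller degree exponent. The critical behavior for mutually correlated layers was left open.

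Less is known about layers with internal structure. Networks built from finite motifs were treated by belief propagation \cite{Yoon}, and the union of an arbitrary graph with an uncorrelated network by an effective field theory \cite{Ostilli}. For percolation on free products of Cayley graphs, Koz\'akov\'a \cite{Kozakova} expressed the threshold through the mean cluster sizes of the factors; the exponents are then of MF type. Non-universal exponents are known, e.g., for hierarchical lattices \cite{Hinczewski} and for percolation on degree-correlated networks \cite{Goltsev}.

In this paper the model is treated rigorously for arbitrary layers. In Sec.\ 2 the model and the response functions of the layers are defined. In Sec.\ 3 the cavity equations are derived and the critical temperature is obtained. In Sec.\ 4 the critical equation of state is derived and applied to particular MNs. Sec.\ 5 contains the conclusions, and the responses of two families of trees are evaluated in the Appendix.

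The main results are Theorems 1 and 2. For independent layers with susceptibilities $\chi^{(a)}$ they take the following form. The system is ordered if and only if
\begin{equation}
\Delta\equiv\sum_{a}\left(1-\frac{1}{\chi^{(a)}}\right)-1>0 ,
\label{Delta}
\end{equation}
which is the Ising counterpart of the percolation formula of Ref.\ \cite{Kozakova}, valid here without homogeneity of the layers. Let $\chi^{(a)}h-D^{(a)}(h)$ be the magnetization of the layer $a$ alone in a uniform field $h$. Near the critical point the magnetization $m$ of the MN in a field $B$ obeys
\begin{equation}
B+(1+o(1))\,\Delta\, m\;\asymp\;\sum_a \frac{D^{(a)}\!\left(m/\chi^{(a)}\right)}{\chi^{(a)}} ,
\label{eosind}
\end{equation}
provided that the $\chi^{(a)}$ remain finite just below the critical temperature. Here $\asymp$ means that the ratio is bounded away from zero and infinity. The ratio tends to one whenever the right-hand side is much larger than $m^3$. Thus the exponents of the MN are set by the field singularities which its layers have \emph{at the critical temperature of the MN}. As a consequence, the prediction of Ref.\ \cite{Krawiecki} holds for Configuration Model layers with any mutual correlations, but not for growing SF layers, where the exponents vary continuously with the exchange integrals.

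\section{The model}

\subsection{The network models}

Spins $s_i=\pm1$ occupy $N$ nodes connected by $L\ge2$ layers $G^{(a)}$. With $\beta=1/T$, the Gibbs weight is
\begin{equation}
\exp\Big(\beta\sum_{a=1}^{L}\sum_{(i,j)\in G^{(a)}}J^{(a)}_{ij}s_is_j+B\sum_i s_i\Big).
\end{equation}
The exchange integrals take finitely many positive values. In the first layer the value $\infty$, which forces two spins to be equal, is also admitted. The MN is generated as follows.

(i) The nodes are divided into finitely many classes $c$, with limiting fractions $w_c>0$. The class of a node $v$ is $c(v)$.

(ii) Each layer converges locally. That is, for every $r$ the fraction of nodes whose ball of radius $r$ has a given shape, including classes and exchange integrals, converges in probability. The limit is the probability of this shape for a random locally finite graph with a root $o$.

(iii) The layers are superposed after relabelling each of them by an independent, uniformly random permutation which preserves the classes.

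A single class corresponds to independent layers, and several classes allow for mutual correlations. A node absent from a layer is treated as isolated in it, so partly overlapping MNs are included. The average over the limit of the layer $a$ is denoted by $\E^{(a)}$, and by $\E^{(a)}_c$ when $c(o)=c$. Local limits obey the mass transport principle \cite{AL}: for any nonnegative function $f$ of the graph and two of its nodes,
\begin{equation}
\E^{(a)}\sum_v f(o,v)=\E^{(a)}\sum_v f(v,o).
\label{mtp}
\end{equation}

\subsection{Response of the separate layers}

Thermal averages $\langle\cdot\rangle$ on infinite graphs are increasing limits over balls with free boundary conditions. Let $g(u,v)=\langle s_us_v\rangle$ be the correlation function of a single layer in zero field, and
\begin{equation}
\chi_v=\sum_u g(v,u),\qquad \chi^{(a)}=\E^{(a)}\chi_o,\qquad
K^{(a)}_{cd}=\E^{(a)}_c\sum_{v\ne o,\;c(v)=d}g(o,v).
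\end{equation}
Vectors are indexed by pairs $(a,c)$, with the scalar product $(x,z)=\sum_{a,c}w_cx_{a,c}z_{a,c}$, and $\one$ is the vector of ones. Let $K$ be the block-diagonal matrix with blocks $K^{(a)}$, and
\begin{equation}
(Sx)_{a,c}=\sum_{a'\ne a}x_{a',c},\qquad \Lambda=SK .
\end{equation}
It is assumed that $\Lambda$ is irreducible. This property does not depend on $\beta>0$, and for a single class it means only that every layer has a positive density of edges. The spectral radius of $\Lambda$ is denoted by $\lambda(\beta)$, with $\lambda=\infty$ if some entry is infinite.

Both $S$ and, by Eq.\ (\ref{mtp}), $K$ are symmetric with respect to $(\cdot,\cdot)$. For finite $\lambda$ let $\phi>0$ be the Perron eigenvector of $\Lambda$ and $\psi=K\phi>0$, normalized so that $(\psi,\one)=1$. Then for every $x$
\begin{equation}
(\psi,\Lambda x)=\lambda(\psi,x),\qquad (\psi,Sx)=\lambda(\phi,x).
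\label{perron}
\end{equation}
Finally, for a vector $h\ge0$ let $M_{a,c}(h)=\E^{(a)}_c\langle s_o\rangle$ be the magnetization of the layer $a$ alone, with the field $h_{a,c(v)}$ at each node $v$. For finite $K$ the nonlinear response is
\begin{equation}
D(\beta,h)=h+Kh-M(h).
\end{equation}

\section{The cavity approach}

\subsection{Correlation inequalities and the thermodynamic limit}

Three known facts about finite ferromagnets in fields $H_v\ge0$ are used. By the Griffiths inequalities, $\langle s_u\rangle$ and $\langle s_us_v\rangle$ are nondecreasing in the fields and couplings \cite{FV}. By the GHS inequality \cite{GHS}, the covariance $\langle s_u;s_v\rangle\ge0$ is nonincreasing in the fields, hence at most $g(u,v)$. By Theorem 1.1 of Ref.\ \cite{DSS}, the averages of $s_v$ conditioned on $s_o=+1$ and on $s_o=-1$ differ by at most $2g(o,v)$. The last fact is equivalent to $\partial\atanh\langle s_o\rangle/\partial H_v\le g(o,v)$.

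Adding the field $\atanh t$ at a node $v$ multiplies the Gibbs weight by a factor proportional to $1+ts_v$. It therefore increases $\langle s_o\rangle$ by
\begin{equation}
\frac{t\,\langle s_o;s_v\rangle}{1+t\,\langle s_v\rangle},
\label{add}
\end{equation}
with the averages taken before the addition. Switching the fields on one at a time yields
\begin{equation}
\langle s_o\rangle\le\sum_v g(o,v)\tanh H_v,\qquad
\langle s_o\rangle\le\tanh\sum_v g(o,v)H_v .
\label{upper}
\end{equation}
By the GHS inequality $D$ is nondecreasing and Lipschitz in $h$. Bounding $M$ from below by the magnetization of a large ball shows that $D(\beta,h)=o(|h|)$ at fixed $\beta$. With $\omega(z)=z-\tanh z\asymp\min(z,z^3)$, Eq.\ (\ref{upper}) gives
\begin{equation}
D_{a,c}(\beta,h)\ge\E^{(a)}_c\,\omega\Big(\sum_v g(o,v)h_{a,c(v)}\Big).
\label{Dlow}
\end{equation}

In fields $H_v\ge B>0$ the magnetization is a local quantity, by a variant of an argument of Ref.\ \cite{DM}. Consider the ball of radius $r$ around $o$, and let $\delta_j$ be the increase of $\langle s_o\rangle$ caused by fixing to $+1$ the spins at distance $j$. By Eq.\ (\ref{add}) with $t=1$, $\delta_j$ is at most the sum of $\langle s_o;s_v\rangle$ over these spins. Concavity gives $\sum_vH_v\langle s_o;s_v\rangle\le1$, and $\delta_j\ge\delta_r$ for $j\le r$ by the Griffiths inequalities. Hence
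\begin{equation}
\delta_r\le\frac{1}{rB}.
\label{local}
\end{equation}
The magnetization of $o$ in the whole graph lies between the free and the plus values for the ball, so it is determined by the ball up to $1/(rB)$.

Now explore the MN from a random node. In each of the other layers, a newly met node has a uniformly random position among the unused nodes of its class. The number and sizes of the balls met within a fixed distance are bounded in probability, so these balls overlap only at the nodes where they are attached, with probability tending to one. Thus the MN converges locally to the following graph. The root carries $L$ independent branches. A branch of type $a$ is a copy of the limit of the layer $a$, in which every node other than the root carries independent branches of all types $a'\ne a$.

By Eq.\ (\ref{local}), the mean magnetization per node converges for $B>0$ to a continuous nondecreasing function $m(\beta,B)$, the mean root magnetization of this graph. The spontaneous magnetization is $m_0(\beta)=m(\beta,0^+)$.

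\subsection{Equations for the partial magnetizations}

Let $b=\tanh B$ and $y\oplus z=(y+z)/(1+yz)$, which is the addition law of $\tanh$. Since $y+z-y\oplus z=yz(y+z)/(1+yz)$, induction shows that for numbers $z_i\in[0,1]$
\begin{equation}
\tfrac12 z_1^2z_2\le\sum_i z_i-\bigoplus_i z_i\le C\sum_{i\ne j}z_i^2z_j .
\label{oplus}
\end{equation}
Here and below $C$, as well as the constants implied by $O$, $\gtrsim$ and $\asymp$, are independent of $B$ and locally uniform in $\beta$.

Let $y_a$ be the root magnetization of a branch of type $a$, with the field $B$ acting on all its nodes except the root. Summation over the spins of a branch attached at $v$ gives the factor $1+y_as_v$. By monotone convergence from finite branches,
\begin{equation}
t_a=b\oplus\bigoplus_{a'\ne a}y_{a'},\qquad y_a\stackrel{d}{=}F_a(t),\qquad m=\E\,(t_a\oplus y_a).
\label{cavity}
\end{equation}
Here $F_a(t)$ is $\langle s_o\rangle$ in the layer $a$ with the fields $\atanh t_v$ at $v\ne o$ and no field at $o$. Given the layer, the $t_v$ are independent copies of $t_a$ for the class $c(v)$.

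Denote by $x_{a,c}$ and $\tau_{a,c}$ the means of $y_a$ and $t_a$ in the class $c$, and let $\tau_*=\max\tau_{a,c}\ge b$. Since $y_a\le t_{a'}$ for $a'\ne a$, it follows that
\begin{equation}
m\asymp\tau_*,\qquad m=b+(\one,x)+O(\tau_*^2).
\label{mx}
\end{equation}
Keeping only one of the fields shows that $F_a(t)\ge g(o,v)t_v$ for every $v\neq o$. Hence $\tau_i\gtrsim\tau_j$ whenever $\Lambda_{ij}>0$, and by irreducibility all components of $\tau$ and $x$ are $\asymp\tau_*$.

For finite $K$, the deviation from the linearized equations is
\begin{equation}
e\equiv b\one+\Lambda\tau-\tau=S(K\tau-x)+(b\one+Sx-\tau).
\label{e}
\end{equation}
Both terms are nonnegative, by Eqs.\ (\ref{upper}) and (\ref{oplus}). From Eq.\ (\ref{perron}),
\begin{equation}
b+(\lambda-1)(\psi,\tau)=(\psi,e).
\label{proj}
\end{equation}

If $\lambda\ge1$ at some temperature, then
\begin{equation}
(\psi,e)\gtrsim\tau_*^3 .
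\label{cubic}
\end{equation}
For $L\ge3$ this follows from the lower bound in Eq.\ (\ref{oplus}), applied to the last term of Eq.\ (\ref{e}). For $L=2$, suppose that with positive probability the root of some layer is connected to two further nodes $u,v$. Switching on first $t_u$, then $t_v$, and then the other fields, Eq.\ (\ref{add}) gives
\[
F_a(t)\le\sum_{j\ne o}g(o,j)t_j-\tfrac12\,g(o,v)g(u,v)\,t_ut_v^2 .
\]
Thus a component of $K\tau-x$ is $\gtrsim\tau_*^3$. In the remaining case all components of both layers have at most two nodes. Then the row sums of $\Lambda$ are at most one, and some are smaller, so $\lambda<1$ at all temperatures.

\subsection{General equations for the critical temperature}

Let first $\lambda\le1$. If $\lambda<1$, Eq.\ (\ref{e}) gives $\tau\le b(I-\Lambda)^{-1}\one$. If $\lambda=1$, Eqs.\ (\ref{proj}) and (\ref{cubic}) give $\tau_*^3=O(b)$. In both cases $m_0=0$.

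Conversely, let $m_0=0$, so that $t_a\to0$ in probability as $B\to0$. Restrict the layer to the ball of radius $r$ and switch on its fields one at a time. By Eq.\ (\ref{add}), the node $v$ contributes at least $t_v\langle s_o;s_v\rangle/(1+\langle s_v\rangle)$. The coefficient of $t_v$ is independent of $t_v$, and it tends in probability to the zero-field correlation of $o$ and $v$ in the ball.

Take any finite matrix $K'\ge0$ which is smaller than $K$ in the positive entries of $K$ and zero elsewhere. Choosing $r$ large and using Fatou's lemma gives $x\ge K'\tau$ for small $B$. With Eq.\ (\ref{oplus}),
\begin{equation}
\tau\ge(1-o(1))\,(b\one+SK'\tau).
\label{lower}
\end{equation}
Since $\tau>0$, the spectral radius of $SK'$ is at most one. Letting $K'\uparrow K$ shows, by irreducibility, that $K$ is finite and $\lambda\le1$. For $\lambda<1$, Eq.\ (\ref{lower}) also matches the upper bound on $\tau$, so that $\tau/B\to(I-\Lambda)^{-1}\one$ and $x/B\to K(I-\Lambda)^{-1}\one$.

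The entries of $K$ are increasing limits of continuous nondecreasing functions of $\beta$, hence left-continuous. So $\lambda(\beta_c)\le1$ at $\beta_c=\sup\{\beta:\lambda(\beta)\le1\}$ if $0<\beta_c<\infty$, and $m_0(\beta_c)=0$. As $m(\beta,B)$ is monotone, and continuous for $B>0$, it tends to zero at $(\beta_c,0)$. This proves the following.

\begin{theorem}
Under the assumptions of Sec.\ 2, $m_0(\beta)>0$ if and only if $\lambda(\beta)>1$. If $0<\beta_c<\infty$, then $m(\beta,B)\to0$ as $(\beta,B)\to(\beta_c,0)$, so the transition is continuous. For $\lambda<1$ the susceptibility of the MN is
\[
\chi=\lim_{B\to0}m/B=1+\left(\one,K(I-\Lambda)^{-1}\one\right).
\]
\end{theorem}

\subsection{Special cases}

\subsubsection{Independent layers}

For a single class $K^{(a)}=\chi^{(a)}-1$. The eigenvalue problem gives $\phi_a=1/(\lambda+K^{(a)})$ and $\sum_aK^{(a)}/(\lambda+K^{(a)})=1$. Hence $\lambda>1$ is equivalent to Eq.\ (\ref{Delta}), and $\chi=-1/\Delta$ for $\Delta<0$. For two layers the system is ordered if and only if
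\begin{equation}
\left(\chi^{(1)}-1\right)\left(\chi^{(2)}-1\right)>1 .
\label{two}
\end{equation}

\subsubsection{Mutually correlated layers from the Configuration Model}

Let each node have degrees $k_c$ in layers $c=1,\dots,n$ with exchange integrals $J_c$, and put $k=\sum_ck_c$. The empirical joint distribution of the degrees and its mean are assumed to converge to an arbitrary law and its finite mean. Averages over this law are denoted by a bar. The ends of edges are paired uniformly at random within each layer.

This is a case of Sec.\ 2 with $L=2$. Take the \emph{ends of edges} as nodes and their layer indices as classes, so that $w_c=\overline{k_c}/\overline{k}$. The first auxiliary layer joins the ends belonging to the same original node by infinite couplings. The second is a perfect matching within each class, with couplings $J_c$. Then
\begin{equation}
K^{(1)}_{cd}=P_{cd}\equiv\frac{\overline{k_c(k_d-\delta_{cd})}}{\overline{k_c}},\qquad
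K^{(2)}=\Theta\equiv{\rm diag}(\tanh\beta J_c),
\end{equation}
where $P$ is assumed irreducible.

Now $m$ is the degree-weighted magnetization in the fields $Bk_i$. By Eq.\ (\ref{local}), both these fields and a uniform one select the plus state as $B\to0^+$. The ordinary spontaneous magnetization is $\asymp m_0$, since it is the mean of the $\oplus$-sum of the variables $y_2$ over the edges of a node.

As $\lambda^2$ is the spectral radius of $\Theta P$, the critical point is where this radius equals one, in agreement with the branching criterion for trees \cite{Lyons}. If some $\overline{k_c^2}$ is infinite, then $T_c=\infty$. For two independent layers with equal $J_c$ the criterion is the formula proposed heuristically in Sec.\ 4.5.4 of Ref.\ \cite{Krawiecki}.

One statement of that reference should be corrected. For static-model weights ordered oppositely in the two layers, the correlation $N\sum_iv_i^{(A)}v_i^{(B)}$ tends to
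\[
(1-\mu^{(A)})(1-\mu^{(B)})\int_0^1u^{-\mu^{(A)}}(1-u)^{-\mu^{(B)}}du>0
\]
rather than to zero, so the layers do not decouple.

\subsubsection{Growing scale-free layers}

Let a layer be a tree grown by attaching each new node to an old one, with probability proportional to the number of children of the latter plus $\alpha>1$. This tree converges locally and is SF with $\gamma=\alpha+2$ \cite{RTV}. With $\theta=\tanh\beta J$, its susceptibility is (see the Appendix)
\begin{equation}
\chi^{(a)}=1+\frac{2(\gamma-3)\theta}{\gamma-3-2(\gamma-2)\theta}
\label{chiPA}
\end{equation}
while the denominator is positive, and infinite otherwise. The susceptibility of these trees and its divergence were studied in Ref.\ \cite{HN}. For two independent layers with the same $\gamma$ and $J$, Eq.\ (\ref{two}) gives $\chi^{(a)}(\beta_c)=2$, i.e.,
\begin{equation}
\tanh\beta_cJ=\frac{\gamma-3}{4\gamma-10}.
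\label{TcPA}
\end{equation}

\section{Critical behavior of the magnetization}

In this section it is assumed that
\begin{equation}
0<\beta_c<\infty\quad\text{and}\quad\chi^{(a)}(\beta_1)<\infty\ \text{ for all $a$ and some }\beta_1>\beta_c .
\label{hyp}
\end{equation}
No higher moments are required. The limit $(\beta,B)\to(\beta_c,0)$ is considered, in which $\tau_*\to0$ by Theorem 1.

For $\beta\le\beta_1$, Eq.\ (\ref{upper}) bounds the magnetization of a layer with plus boundary conditions by the tail of the convergent series for $\chi_o$. Hence each layer has a unique zero-field Gibbs state \cite{FV}. Then $g$ is both an increasing and a decreasing limit of continuous functions of $\beta$, so it is continuous. By dominated convergence $K$, $\lambda$, $\phi$ and $\psi$ are continuous, and $\lambda(\beta_c)=1$.

\subsection{Fluctuations of the cavity fields}

As in Ref.\ \cite{DGH}, the nonlinear term $(\psi,e)$ has to be estimated. Here the layers cannot be solved recursively. Instead, the random fields $t_v$ are replaced by their means, and the error is bounded in terms of
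\begin{equation}
U=\sum_a\E^{(a)}\left[\chi_o\min(1,\chi_o\tau_*)\right]\ge\tau_* .
\end{equation}
Estimates for infinite layers are made in finite balls and then passed to the limit.

Let $\sigma_{a,c}$ be the variance of $t_a$, and $q_{a,c}$ the mean of $y_a^2$, in the class $c$. The Efron--Stein inequality \cite{ES} implies that a function of independent variables with Lipschitz constants $\ell_v$ has variance at most $\sum_v\ell_v^2\Var t_v$. The operation $\oplus$ has Lipschitz constants one, and $F_a$ has constants $g(o,v)$ by Eq.\ (\ref{add}). Given the layer, the mean of $F_a$ is at most $\min(1,\chi_o\tau_*)$. Therefore
\[
\sigma\le Sq,\qquad q\le\tilde K\sigma+C\tau_*U\,\one ,
\]
where $\tilde K$ is defined like $K$ with $g^2$ in place of $g$. The second layer has finite couplings, so $g(o,v)<1$ there for $v\ne o$. Thus $S\tilde K\le\Lambda$ with strict inequality in some entry. By irreducibility the spectral radius of $S\tilde K$ is smaller than one at $\beta_c$, and by continuity also nearby. Hence
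\begin{equation}
\sigma,\ q=O(\tau_*U).
\label{var}
\end{equation}

Next, replace the $t_v$ by their means one at a time, as in Lindeberg's method. By Eq.\ (\ref{add}), as a function of a single $t_v$, $F_a$ has a second derivative between $-2g(o,v)\langle s_v\rangle$ and $0$. Here $\langle s_v\rangle$ is evaluated at $t_v=0$, and its mean is at most $\min(1,\chi_v\tau_*)$ by Eq.\ (\ref{upper}). One replacement thus changes the mean of $F_a$ by at most $g(o,v)\min(1,\chi_v\tau_*)\Var t_v$. By Eq.\ (\ref{mtp}),
\[
\E^{(a)}\sum_vg(o,v)\min(1,\chi_v\tau_*)=\E^{(a)}\left[\chi_o\min(1,\chi_o\tau_*)\right]\le U .
\]
Writing $F_a(\tau)$ for $F_a$ with $t_v=\tau_{a,c(v)}$, it is obtained that
\begin{equation}
0\le\E^{(a)}_cF_a(\tau)-x_{a,c}\le C\tau_*U^2 .
\label{lind}
\end{equation}

Restoring the field at the root gives $M_{a,c}(\atanh\tau)=\E^{(a)}_c[\tau_{a,c}\oplus F_a(\tau)]$. Since $F_a(\tau)\le\min(1,\chi_o\tau_*)$ and $M$ is Lipschitz, Eq.\ (\ref{oplus}) yields
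\[
\E^{(a)}_cF_a(\tau)=\left(K\tau-D(\beta,\tau)\right)_{a,c}+O(\tau_*^2U).
\]
By Eqs.\ (\ref{oplus}) and (\ref{var}), the last term of Eq.\ (\ref{e}) is also $O(\tau_*^2U)$. Together with Eq.\ (\ref{lind}) this gives
\begin{equation}
(\psi,e)=\lambda\left(\phi,D(\beta,\tau)\right)+O(\tau_*U^2).
\label{main}
\end{equation}

The error is controlled by the main term. All components of $\tau$ are comparable, so Eq.\ (\ref{Dlow}) implies
\begin{equation}
\left(\phi,D(\beta,\tau)\right)\gtrsim\tau_*\sum_a\E^{(a)}\left[\chi_o\min(1,\chi_o\tau_*)^2\right]\ge\tau_*^3 .
\label{Dlow2}
\end{equation}
Split the averages in $U$ at $\chi_o=R$. The part with $\chi_o\le R$ is $O(R^2\tau_*)$. Applying the Cauchy--Schwarz inequality to the rest and using Eq.\ (\ref{Dlow2}) gives
\begin{equation}
\tau_*U^2\le CR^4\tau_*^3+C\eta(R)\left(\phi,D(\beta,\tau)\right),
\label{cs}
\end{equation}
where $\eta(R)=\sum_a\E^{(a)}[\chi_o;\,\chi_o>R]$ is evaluated at $\beta_1$, and $\eta(R)\to0$ as $R\to\infty$.

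Eqs.\ (\ref{main})--(\ref{cs}) show that $(\psi,e)=O((\phi,D))$. For a large fixed $R$ they also give $(\psi,e)\ge\frac12(\phi,D)-C\tau_*^3$. Combined with Eq.\ (\ref{cubic}), this proves
\begin{equation}
(\psi,e)\asymp\left(\phi,D(\beta,\tau)\right).
\label{comp}
\end{equation}
If $(\phi,D)/\tau_*^3\to\infty$, then $R$ can be taken arbitrarily large in Eq.\ (\ref{cs}), and the ratio of the two sides of Eq.\ (\ref{comp}) tends to one.

\subsection{The equation of state}

It remains to express $\tau$ through $m$. For $\beta\ge\beta'$ the Griffiths inequalities give $D(\beta,h)\le D(\beta',h)+[K(\beta)-K(\beta')]h$. Taking $\beta'$ just below $\beta_c$ shows that $D(\beta,\tau)=o(\tau_*)$ in the limit considered. Then $e=o(\tau_*)$ by Eq.\ (\ref{comp}), and $b=o(\tau_*)$ by Eq.\ (\ref{proj}). From Eq.\ (\ref{e}),
\[
[I-\Lambda(\beta_c)]\,\tau=o(\tau_*),\qquad x=K\tau+o(\tau_*).
\]
The kernel of $I-\Lambda(\beta_c)$ is spanned by $\phi^*\equiv\phi(\beta_c)$. Hence Eq.\ (\ref{mx}) and the normalization $(K\phi,\one)=1$ yield
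\begin{equation}
\tau=(1+o(1))\,m\,\phi^* .
\label{align}
\end{equation}

Define
\begin{equation}
{\cal D}(\beta,z)=\left(\phi^*,D(\beta,z\phi^*)\right),\qquad A=\left(\phi^*,K(\beta_c)\phi^*\right).
\end{equation}
For a finite layer in zero field let $X=\sum_i\phi^*_{a,c(i)}s_i$. The Lee--Yang theorem gives $\langle e^{zX}\rangle=\prod_j(1+z^2/z_j^2)$ with real $z_j$ \cite{Newman}. In the field $z\phi^*$ therefore $\langle X\rangle/z=\sum_j2/(z^2+z_j^2)$, which is convex and nonincreasing in $z^2$. By Eq.\ (\ref{local}) this property passes to the limit $N\to\infty$.

Thus ${\cal D}(\beta,z)/z$ is concave and nondecreasing in $z^2$, and it vanishes at $z=0$. It follows that ${\cal D}(\beta,z)\le{\cal D}(\beta,pz)\le p^3{\cal D}(\beta,z)$ for $p\ge1$. With Eq.\ (\ref{align}) and the monotonicity of $D$, this gives $(\phi,D(\beta,\tau))=(1+o(1)){\cal D}(\beta,m)$. Finally $B-b=O(B^3)=o(m^3)$, so Eq.\ (\ref{proj}) becomes the following statement.

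\begin{theorem}
Under the assumptions of Sec.\ 2 and Eq.\ (\ref{hyp}), as $(\beta,B)\to(\beta_c,0)$,
\begin{equation}
B+(A+o(1))\,[\lambda(\beta)-1]\,m\;\asymp\;{\cal D}(\beta,m)\;\gtrsim\;m^3 .
\label{eos}
\end{equation}
If ${\cal D}(\beta,m)/m^3\to\infty$, the left-hand side equals $(1+o(1)){\cal D}(\beta,m)$. The same holds with $B=0$ and $m=m_0(\beta)$ for $\beta\downarrow\beta_c$.
\end{theorem}

The last assertion follows by letting $B\to0^+$ at fixed $\beta$, since the estimates are uniform. For independent layers $\phi^*_a=1/\chi^{(a)}(\beta_c)$ and $\Delta=(A+o(1))(\lambda-1)$, which gives Eq.\ (\ref{eosind}).

Let $\varepsilon=(T_c-T)/T_c$. Suppose that $\lambda-1\asymp\varepsilon$ and that ${\cal D}(\beta,m)\asymp m^{\delta(\beta)}$ near $\beta_c$, with a Lipschitz function $\delta(\beta)>1$. Since $\varepsilon\ln\varepsilon\to0$, Theorem 2 gives, with $\delta=\delta(\beta_c)$,
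\begin{equation}
m_0\asymp\varepsilon^{\hat\beta},\qquad\hat\beta=\frac{1}{\delta-1},\qquad m(\beta_c,B)\asymp B^{1/\delta}.
\label{exponents}
\end{equation}
In all the cases below $\lambda$ is analytic near $\beta_c$ with a positive derivative, so $\lambda-1\asymp\varepsilon$.

\subsection{Special cases}

\subsubsection{Mutually correlated scale-free layers}

In the setting of Sec.\ 3.4.2, let the probability that $k_c>u$ be $\asymp u^{1-\gamma_c}$, with $\gamma_{min}=\min_c\gamma_c>3$. Eq.\ (\ref{hyp}) holds whenever the spectral radius of $P$ exceeds one. The matching contributes $O(m^3)$ to ${\cal D}$, and the first auxiliary layer consists of rigid clusters. With $Y=\sum_c\phi^*_{1,c}k_c$,
\begin{equation}
{\cal D}(\beta,m)=\overline{Y\omega(mY)}\,/\,\overline{k}+O(m^3).
\end{equation}
For every joint distribution, the probability that $Y>u$ is $\asymp u^{1-\gamma_{min}}$. The lower bound comes from the heaviest layer alone, and the upper bound from the union bound. Hence ${\cal D}\asymp m^{\gamma_{min}-2}$, $m^3\ln(1/m)$ and $m^3$ for $\gamma_{min}<5$, $\gamma_{min}=5$ and $\gamma_{min}>5$, respectively. The resulting behavior, listed in Table 1, does not depend on the mutual correlations. This settles the case left open in Ref.\ \cite{Krawiecki}.

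The correlations do affect the amplitude. If $\gamma=\gamma_{min}<5$ and the tail of $Y$ is asymptotic to $C_Yu^{1-\gamma}$, Theorem 2 gives
\begin{equation}
m_0^{\gamma-3}=(1+o(1))\,\frac{A\,\overline{k}\,(\lambda-1)}{C_Y(\gamma-1)\int_0^\infty u^{1-\gamma}\omega(u)\,du}.
\end{equation}

\subsubsection{Growing scale-free layers}

For the trees of Sec.\ 3.4.3 with finite susceptibility, it is shown in the Appendix that
\begin{equation}
D^{(a)}(h)\asymp h^{\min(\kappa-1,\,3)},\qquad
\kappa=\frac{\gamma-1}{1+(\gamma-2)\theta}>2,
\label{kappa}
\end{equation}
locally uniformly in $\theta$ for $\kappa\ne4$. The susceptibility (\ref{chiPA}) diverges continuously, so for two independent layers the critical point given by Eq.\ (\ref{two}) precedes both divergences. Thus Eq.\ (\ref{hyp}) holds. If $\kappa_{min}\ne4$ is the smaller of the two values of $\kappa$ at $\beta_c$, then
\[
\hat\beta=\max\left\{\frac12,\frac{1}{\kappa_{min}-2}\right\}.
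\]
This exponent varies continuously with the ratio of the exchange integrals. For equal layers, Eq.\ (\ref{TcPA}) gives $\kappa-2=2(\gamma-3)^2/(\gamma^2-\gamma-4)<2$, and
\begin{equation}
\hat\beta=\frac{\gamma^2-\gamma-4}{2(\gamma-3)^2}.
\label{betaPA}
\end{equation}
For every $\gamma>3$ this exceeds both $1/2$ and $1/(\gamma-3)$. For example, $\gamma=6$ gives $\hat\beta=13/9$, whereas Configuration Model layers with the same degrees give $1/2$.

\subsubsection{Layers with bounded degrees}

Let one layer be a finite Cayley tree in which every node except the leaves has three children. For $1/3<\theta<3^{-1/2}$ the Appendix gives
\begin{equation}
\chi^{(1)}=\frac{(1+\theta)^2}{1-3\theta^2},\qquad\kappa=\frac{\ln3}{\ln3\theta},
\label{cayley}
\end{equation}
and $D^{(1)}(h)\asymp h^{\kappa-1}$ if $\kappa<4$. This $\kappa$ is the exponent of the field singularity found by M\"uller-Hartmann and Zittartz \cite{MHZ}.

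Let the second layer be a matching of the nodes with coupling $J'$, so that $\chi^{(2)}=1+\tanh\beta J'$ and $D^{(2)}=O(h^3)$. For $3^{-3/4}<\theta<3^{-1/2}$ there is $\chi^{(1)}>2$. Any such $\theta$ is therefore critical for a suitable ratio $J'/J$, fixed by $\tanh\beta_cJ'=1/(\chi^{(1)}-1)$. In this range $\kappa$ takes all values in $(2,4)$. Hence $\hat\beta=1/(\kappa-2)$ takes all values in $(1/2,\infty)$, although no node has more than five neighbors.

\begin{table}[h]
\centering
\begin{tabular}{l|l}
\hline
Layers & $m_0\asymp$\\
\hline
Configuration Model, $3<\gamma_{min}<5$ & $\varepsilon^{1/(\gamma_{min}-3)}$\\
Configuration Model, $\gamma_{min}=5$ & $[\varepsilon/\ln(1/\varepsilon)]^{1/2}$\\
Configuration Model, $\gamma_{min}>5$ & $\varepsilon^{1/2}$\\
Two equal growing trees, $\gamma>3$ & $\varepsilon^{(\gamma^2-\gamma-4)/[2(\gamma-3)^2]}$\\
Cayley tree and matching, $\kappa<4$ & $\varepsilon^{1/(\kappa-2)}$\\
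\hline
\end{tabular}
\caption{Critical behavior of the spontaneous magnetization. The first three rows hold for arbitrary correlations between the layers.}
\end{table}

\section{Summary and conclusions}

The FM transition on a randomly superposed MN was reduced to two properties of its separate layers. Their linear responses determine the critical temperature, and their nonlinear responses determine the critical equation of state. The derivation uses only correlation inequalities and local convergence, so it does not require the layers to be tree-like or to have finite higher moments of the degrees.

For Configuration Model layers the RS critical temperature of Ref.\ \cite{Krawiecki} is exact, and the exponents predicted there for $\gamma_{min}>3$ extend to correlated layers. In general the degree exponent $\gamma$ has to be replaced by $\kappa+1$, where $\kappa$ describes the field singularity of the free energy of a layer. A layer which never orders on its own can have a temperature-dependent $\kappa$. The other layers select the temperature at which it is probed, and this is the origin of the continuously varying exponents.

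Some questions remain open. If ${\cal D}\asymp m^3$, Theorem 2 fixes the exponents but not the amplitudes. It also does not cover $T_c=\infty$, or transitions at which the susceptibility of a layer jumps to infinity, although the criterion of Theorem 1 holds in both cases.

\section*{Appendix}

In this Appendix Eqs.\ (\ref{chiPA}), (\ref{kappa}) and (\ref{cayley}) are derived. Consider a rooted tree in a uniform field $h$, with $\theta^2\le1/3$. For a node $v$ let
\[
H_v=h+\sum_j\atanh(\theta\tanh H_j),\qquad
\zeta_v=1+\theta\sum_j\zeta_j,\qquad
Z_v=\zeta_v^3+\theta\sum_jZ_j ,
\]
where the sums run over the children of $v$. These quantities depend only on the subtree of descendants of $v$, which for a typical node is finite. Since $\theta\tanh H\le\atanh(\theta\tanh H)\le\theta H$, induction gives
\begin{equation}
0\le h\zeta_v-H_v\le\min\left(h\zeta_v,\ h^3Z_v/3\right).
\label{Hz}
\end{equation}

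Sum over the spins starting from the leaves. The field increases the logarithm of the partition function by $\ln\cosh H_{\rm root}+\sum_{v\ne{\rm root}}f(H_v)$, where
\[
f(x)=\tfrac12\ln\left[1+(1-\theta^2)\sinh^2x\right].
\]
Each term is at most $h$ plus $\beta J$ times the number of children. These numbers are uniformly integrable, because their mean tends to one and equals one in the limit for both families of trees. Dropping the index of the typical node, it follows that $\int_0^hM=\E f(H)$.

The function $\Phi(x)=(1-\theta^2)x^2/2-f(x)$ has the derivative
\[
\Phi'(x)=(1-\theta^2)\sum_{j\ge1}\left(\frac{1}{2j+1}-\theta^{2j}\right)\tanh^{2j+1}x .
\]
Thus $\Phi$ is nonnegative, increasing and convex, and $\Phi(x)\asymp\min(x^2,x^4)$ for $\theta^2<1/3$. Dividing $\int_0^hM$ by $h^2$ and letting $h\to0$ gives
\begin{equation}
\chi^{(a)}=(1-\theta^2)\,\E\zeta^2 ,
\label{chitree}
\end{equation}
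by dominated convergence or, if $\E\zeta^2=\infty$, by Fatou's lemma. For finite $\chi^{(a)}$ put
\[
W(h)=\int_0^hD^{(a)}=\E\,\Phi(h\zeta)+\E\left[f(h\zeta)-f(H)\right].
\]
From $0\le f'(x)\le x$, Eq.\ (\ref{Hz}) and $Z\ge\zeta^3$,
\begin{equation}
\E\,\Phi(h\zeta)\le W(h)\le C\,\E\min\left(h^2\zeta^2,\ h^4\zeta Z\right).
\label{W}
\end{equation}
By monotonicity $W(h)\le hD^{(a)}(h)\le W(2h)$, so it suffices to estimate $W$.

In the Cayley tree a typical node has height $n\ge0$ with probability $\frac23\,3^{-n}$, and then $\zeta=\sum_{j=0}^n(3\theta)^j$. Eq.\ (\ref{chitree}) gives $\chi^{(1)}$ of Eq.\ (\ref{cayley}). For $3\theta>1$ there is $\zeta\asymp(3\theta)^n$ and $Z\asymp(3\theta)^{3n}$. Both sides of Eq.\ (\ref{W}) are then dominated by the heights with $h(3\theta)^n\asymp1$ if $2<\kappa<4$, which yields $W\asymp h^\kappa$.

For the growing tree the following description is known \cite{RTV}. The descendants of a typical node form a branching process in which a node with $j$ children gives birth at rate $j+\alpha$. The process is stopped at an independent exponential time $s$ with rate $\alpha+1$. The birth times of the children of a node form a Poisson process with intensity $\Gamma e^t\,dt$, where $\Gamma$ is a random variable with the Gamma distribution of shape $\alpha$ and unit scale. Let $\E_s$ be the average at fixed $s$, and $\nu=1+\alpha\theta$. The mean $u_1(s)=\E_s\zeta$ obeys
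\[
u_1(s)=1+\alpha\theta\int_0^se^tu_1(s-t)\,dt,\qquad\text{so}\qquad
u_1(s)=\frac{1+\alpha\theta e^{\nu s}}{\nu}.
\]

Higher moments are bounded by induction. Both $X=\zeta$ and $X=Z$ have the form $X=X_0+\theta\sum_jX_j$, with $X_0=1$ and $X_0=\zeta^3$, respectively. Let $\mu=\nu$ in the first case and $\mu=3\nu$ in the second. The claim is that
\[
u_p(s)\equiv\E_sX^p\le C_pe^{p\mu s}\qquad\text{for all integers }p\ge1 .
\]
The $p$-th moment of $\theta\sum_jX_j$ is a sum over the partitions of $\{1,\dots,p\}$. A partition with blocks of sizes $p_1,\dots,p_l$ contributes
\[
\E\,\Gamma^l\prod_{i=1}^l\theta^{p_i}\int_0^se^tu_{p_i}(s-t)\,dt .
\]
By the induction hypothesis and $\mu>1$, the terms with $l\ge2$ are $O(e^{p\mu s})$. So is $\E_sX_0^p$, if $\zeta$ is treated before $Z$. Using $(y+z)^p\le(1+\eta)z^p+C_\eta y^p$ for small $\eta>0$,
\[
u_p(s)\le(1+\eta)\,\alpha\theta^p\int_0^se^tu_p(s-t)\,dt+Ce^{p\mu s}.
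\]
The function $u_p$ is bounded on bounded intervals, since the population of a linear birth process has all moments. If $p\mu>\nu$, then $\alpha\theta^p/(p\mu-1)<1$, and taking the supremum of $e^{-p\mu s}u_p(s)$ over such an interval proves the claim. The only other case, $X=\zeta$ with $p=1$, was solved explicitly above.

For $X=\zeta$ and $p=2$ the same expansion gives the identity
\[
u_2=2u_1-1+\left(1+\frac1\alpha\right)(u_1-1)^2+\alpha\theta^2\int_0^se^tu_2(s-t)\,dt .
\]
If $2\nu\ge\alpha+1$, then $\E\zeta^2\ge\E u_1^2=\infty$. Otherwise $\E\zeta^2$ is finite, and the last term averages over $s$ to $\theta^2\E\zeta^2$. By Eq.\ (\ref{chitree}),
\[
\chi^{(a)}=1+\frac{2\theta}{1-\theta}+\frac{2(\alpha+1)\theta^2}{(1-\theta)(\alpha-1-2\alpha\theta)}
=1+\frac{2(\alpha-1)\theta}{\alpha-1-2\alpha\theta},
\]
which is Eq.\ (\ref{chiPA}). The divergence occurs at $\theta<1/2$, within the range $\theta^2<1/3$ used above, and it persists for larger $\theta$ by monotonicity.

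Finally, the moment bounds give $\E_s\zeta^2=O(e^{2\nu s})$ and, by the Cauchy--Schwarz inequality, $\E_s\zeta Z=O(e^{4\nu s})$. Jensen's inequality gives $\E_s\Phi(h\zeta)\ge\Phi(hu_1)$. Hence Eq.\ (\ref{W}) yields, locally uniformly in $\theta$,
\[
W(h)\asymp\int_0^\infty e^{-(\alpha+1)s}\min\left(h^2e^{2\nu s},\,h^4e^{4\nu s}\right)ds .
\]
With $\kappa=(\alpha+1)/\nu$ this is $\asymp h^\kappa$ for $2<\kappa<4$, $\asymp h^4\ln(1/h)$ for $\kappa=4$, and $\asymp h^4$ for $\kappa>4$. This proves Eq.\ (\ref{kappa}).

\end{document}
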